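\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\bA}{{\boldsymbol A}}\newcommand{\bB}{{\boldsymbol B}}
\newcommand{\bE}{{\boldsymbol E}}\newcommand{\bF}{{\boldsymbol F}}
\newcommand{\bG}{{\boldsymbol G}}\newcommand{\bH}{{\boldsymbol H}}
\newcommand{\bI}{{\boldsymbol I}}\newcommand{\bK}{{\boldsymbol K}}
\newcommand{\bM}{{\boldsymbol M}}\newcommand{\bP}{{\boldsymbol P}}
\newcommand{\bS}{{\boldsymbol S}}\newcommand{\bT}{{\boldsymbol T}}
\newcommand{\bU}{{\boldsymbol U}}\newcommand{\bV}{{\boldsymbol V}}
\newcommand{\bW}{{\boldsymbol W}}\newcommand{\bX}{{\boldsymbol X}}
\newcommand{\bY}{{\boldsymbol Y}}\newcommand{\bZ}{{\boldsymbol Z}}
\newcommand{\bSig}{{\boldsymbol\Sigma}}
\newcommand{\ba}{{\boldsymbol a}}\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bh}{{\boldsymbol h}}\newcommand{\bv}{{\boldsymbol v}}
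\newcommand{\bw}{{\boldsymbol w}}\newcommand{\bx}{{\boldsymbol x}}
\newcommand{\by}{{\boldsymbol y}}\newcommand{\bz}{{\boldsymbol z}}
\newcommand{\cA}{{\mathcal A}}\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}\newcommand{\cV}{{\mathcal V}}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\Tr}{\mathrm{Tr}}\newcommand{\med}{\mathrm{med}}
\newcommand{\sgn}{\mathrm{sign}}\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Prune}{\textsc{Prune}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Low-Rank Matrix Recovery with Corrupted Sensing Matrices:\\
The Sample Complexity of Efficient Algorithms}
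\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n\times n$ matrix of rank $r$ can be recovered efficiently from $O(nr)$ Gaussian measurements even if a constant fraction of the measured values is arbitrary. We study the stronger model in which an adversary also replaces a fraction $s$ of the sensing matrices. We give a polynomial-time algorithm, spectral pruning followed by median-clipped gradient descent, that recovers every rank-$r$ matrix from
\[
m\asymp nr+n^2s\min\{1,sr\}
\]
samples. The bound has no logarithmic factor and does not involve the condition number. We prove a matching lower bound for low-degree polynomials. It is tight up to a constant when $sr\ge\log n$, is always tight up to logarithmic factors, and extends to the estimation error under noise. The obstruction lies entirely in the initialization: from a warm start, $O(nr)$ samples tolerate a constant fraction of such outliers. Finally, under Huber's contamination model the corresponding sample size is $nr+n^2s^2$ up to logarithmic factors. Adaptive outliers are therefore polynomially more expensive than independent ones in this problem.
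\end{abstract}

\section{Introduction}

An $n\times n$ matrix $\bM$ of rank $r$ is determined by $O(nr)$ Gaussian measurements $y_i=\ip{\bA_i}{\bM}$. It can be computed from them by nuclear norm minimization \cite{RFP,CP} or, at lower cost, by nonconvex gradient methods \cite{JMD,Tu}.

Li, Chi, Zhang and Liang \cite{LCZL} asked whether such methods can withstand arbitrary outliers. Their median-truncated gradient descent tolerates a constant fraction of corrupted values $y_i$ once it is close to $\bM$. Their initialization needs more than $nr^2$ samples and tolerates a fraction of order $1/\sqrt r$. For corrupted values this gap turned out to be an artifact: polynomial-time methods handle a constant fraction with $O(nr)$ samples \cite{LZSV,CCD,Tho}.

These results trust every sensing matrix. When the $\bA_i$ are recorded data, as in trace regression, an arbitrary outlier is an arbitrary \emph{pair} $(\bA_i,y_i)$. Such an outlier can have a small residual and still dominate the gradient, so no rule based on residuals alone removes it. Statistically, $O(nr)$ samples remain sufficient \cite{Gao}. Computationally, much less is known. If a fraction $s$ of the pairs is corrupted, the algorithm of \cite{LCD} uses about $n^2r^2/s$ samples, and generic robust regression \cite{DKS,PJL} ignores the rank and uses at least $n^2$. A statistical query bound in \cite{LCD} indicates that nearly $n^2$ samples are needed when $s$ is constant. This leaves open the regime $nr\lesssim m\ll n^2$, which is the one where low rank is useful. Our goal is to determine how many corrupted pairs an efficient algorithm can tolerate throughout this regime.

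\subsection{Our Approach and Results}

Let $\bM$ have size $n_1\times n_2$, and put $n=\max\{n_1,n_2\}$ and $N=n_1n_2$. Table~\ref{tab} summarizes the answer.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Corruption & Samples & Reference\\
\hline
values only & $nr$ & known\\
pairs, adaptive & $nr+Ns\min\{1,sr\}$ & Theorems~\ref{thm:upper} and \ref{thm:lower}\\
pairs, adaptive, warm start & $nr$ & Theorem~\ref{thm:local}\\
pairs, Huber's model & $nr+Ns^2$ & Theorem~\ref{thm:huber}\\
\hline
\end{tabular}
\caption{Order of the sample size for efficient exact recovery, for $s$ below a small constant. The terms containing $N$ are matched by low-degree lower bounds, up to logarithmic factors. The algorithm for the last row loses a factor $\log(2r\kappa)$, where $\kappa$ is the condition number.}
\label{tab}
\end{table}

The algorithm first discards samples until $\sum_i\ip{\bA_i}{\bH}^2$ is certifiably small for all low-rank $\bH$. It uses two certificates. One is the Gram matrix of the sensing matrices. The other is an $m^2\times m^2$ matrix of traces of fourfold products, whose norm we bound without logarithmic loss. They produce the terms $Ns$ and $Ns^2r$, respectively. The remaining outliers are then harmless to a gradient method whose residuals are clipped at a multiple of their median.

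The lower bound needs a new hard instance. The usual one cancels the correlation between $y_i$ and $\bA_i$ using independent outliers, and Theorem~\ref{thm:huber} shows that such instances cannot force much more than $Ns^2$ samples. Our adversary also correlates the outliers with the clean samples. The data then resemble \emph{clean measurements of a generic full-rank matrix}, which reveal nothing useful when $m<N$. The proof rests on a cancellation that becomes stronger as the rank grows.

The lower bounds are unconditional statements about low-degree polynomials. Reading them as limits on all polynomial-time algorithms relies on the low-degree heuristic \cite{KWB}, which is standard but has known exceptions, see e.g.\ \cite{JV}.

\subsection{Related Works}

The closest work is \cite{LCD}, discussed above. Efficient methods for corrupted low-rank designs based on robust gradient estimates also appear in \cite{MG}. We know of no earlier result that determines the joint dependence on $n$, $r$ and $s$. For sparse vectors, corrupted designs lead to a well-known quadratic gap \cite{BDLS,BB}, and tradeoffs for regression with unknown covariance are studied in \cite{ABCS}. Sharp outlier fractions for corrupted values are studied in \cite{KP}.

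Adaptive and oblivious adversaries are equivalent up to a polynomial increase in the sample size \cite{BV}. Canonne et al.\ \cite{CHLLN} separated them for Gaussian mean testing. We are not aware of an earlier polynomial separation for an estimation problem.

Several ingredients are borrowed. Thresholding residuals by their median comes from \cite{LCZL}, the rank projection from \cite{JMD}, and its tangent-space version from \cite{WCCL}. Eigenvector filtering originates in \cite{DKKLMS}. It is applied to covariates before regression in \cite{PJL}, and to principal submatrices in \cite{IS}. Rearranging a quartic form to lower its spectral norm is familiar from tensor PCA \cite{HSS}. The unbalanced mixture in our hard instance follows \cite{BB}, and hiding a planted direction by reducing variance is related to the quiet planting of \cite{BKW}. The row-sum test in Section~\ref{sec:huber} adapts an idea of \cite{CHLLN}.

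\subsection{Paper Organization and Notation}

Section~\ref{sec:problem} defines the models, and Section~\ref{sec:main} presents the algorithm and the theorems. Sections~\ref{sec:upper}, \ref{sec:lower} and \ref{sec:huber} contain the proofs, with technical steps deferred to the appendices. Section~\ref{sec:conc} concludes.

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$ for the spectral, Frobenius and nuclear norms, and $\|\cdot\|_{L^k}$ for the $L^k$ norm of a random variable. A best rank-$r$ approximation is denoted by $\cP_r$, and $\psi_\tau(x)=\max\{-\tau,\min\{x,\tau\}\}$. We identify $n_1\times n_2$ matrices with vectors in $\R^N$. The $m\times N$ matrix with rows $\bA_i$ is $\cA$, so that $\cA^*\bw=\sum_iw_i\bA_i$, and $\cA_\cI$ keeps the rows in $\cI$. The letters $c,C$ denote positive universal constants that may change between occurrences. The constants $c_0$ and $C_0$ are chosen last, sufficiently small and sufficiently large. Running times count arithmetic operations and eigendecompositions.

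\section{Problem Formulation}\label{sec:problem}

Assume $n=n_1\ge n_2\ge r\ge1$ and $\mathrm{rank}(\bM)\le r$. The clean samples are
\begin{equation}\label{eq:clean}
y_i^\circ=\ip{\bA_i^\circ}{\bM}+\sigma\xi_i,\qquad i=1,\dots,m,
\end{equation}
where the $\xi_i$ and the entries of the $\bA_i^\circ$ are independent standard Gaussian variables. The noiseless case is $\sigma=0$.

In the \emph{adaptive model}, an adversary sees $\bM$ and all clean samples. It chooses sets $\cL\subset\cS\subset[m]$ with
\[
|\cS|\le\eta m,\qquad |\cL|\le sm,\qquad s\le\eta .
\]
It then replaces $y_i^\circ$ for $i\in\cS$, and $\bA_i^\circ$ for $i\in\cL$, by anything it likes. We observe the resulting pairs $(\bA_i,y_i)$. The case $s=0$ contains the model of \cite{LCZL}, and $s=\eta$ is the strong contamination model of \cite{LCD}.

In \emph{Huber's model}, the pairs are independent. Each is clean with probability $1-s$, and is otherwise drawn from an arbitrary distribution that may depend on $\bM$.

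The following quantity governs the adaptive model:
\begin{equation}\label{eq:beta}
\beta=1+\min\left\{\frac Nm,\ \sqrt{\frac{Nr}m}\right\}.
\end{equation}

\section{Proposed Algorithm and Theoretical Guarantees}\label{sec:main}

\subsection{Spectral Pruning and Median-Clipped Gradient Descent}

Define symmetric matrices $\bK$ and $\bT$, indexed by $[m]$ and $[m]^2$ respectively, by
\begin{equation}\label{eq:KT}
\bK_{i,j}=\ip{\bA_i}{\bA_j},\qquad
\bT_{(i,k),(j,l)}=\Tr(\bA_i\bA_j^T\bA_k\bA_l^T).
\end{equation}
For $\bZ=\cA^*\bw$ they satisfy
\begin{equation}\label{eq:forms}
\bw^T\bK\bw=\sum_j\sigma_j(\bZ)^2,\qquad
(\bw\otimes\bw)^T\bT(\bw\otimes\bw)=\sum_j\sigma_j(\bZ)^4 .
\end{equation}
It matters that the row index of $\bT$ pairs the two factors that are \emph{not} adjacent in the trace. Algorithm~\ref{alg:prune} removes samples until a matrix of this kind has small norm.

\begin{algorithm}[ht]
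\caption{$\Prune(\bF,\Lambda)$}\label{alg:prune}
\textbf{Input:} a symmetric matrix $\bF$ indexed by $[m]^\ell$, where $\ell\in\{1,2\}$, and $\Lambda>0$.

Set $q_i=1$ for all $i$. Let $\bF_q$ denote $\bF$ with the row and the column of each tuple $u$ multiplied by $q_{u_1}\cdots q_{u_\ell}$.

\textbf{While} $\|\bF_q\|>2\Lambda$:

\quad 1) Take a unit eigenvector $\bv$ of $\bF_q$ whose eigenvalue has the largest modulus.

\quad 2) Let $p_i$ be the sum of $v_u^2$ over the tuples $u$ that contain $i$.

\quad 3) Replace $q$ by $q-tp$, with the largest $t$ that keeps $q\ge0$.

\textbf{Output:} $\{i:q_i\ge1/2\}$.
\end{algorithm}

Given a set $\cI$ of retained samples and an estimate $\bX$, the search direction is
\begin{equation}\label{eq:grad}
\bG_\cI(\bX)=\frac1m\sum_{i\in\cI}\psi_\tau\big(y_i-\ip{\bA_i}{\bX}\big)\bA_i,
\qquad \tau=6\,\med\big(|\by-\cA\bX|\big),
\end{equation}
where the median runs over all $m$ residuals. Algorithm~\ref{alg:main} combines the two steps. Here $C_1$ is the universal constant of Proposition~\ref{prop:norms}. The algorithm is deterministic and does not need to know $s$, $\eta$ or $\sigma$. Pruning takes at most $2m$ eigenvector computations, and each iteration takes $O(mN)$ operations and one SVD.

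\begin{algorithm}[ht]
\caption{Pruned Median-Clipped Gradient Descent}\label{alg:main}
\textbf{Input:} the pairs $(\bA_i,y_i)$ and the rank bound $r$.

\textbf{Pruning:} $\cI=\Prune\big(\bK,C_1(N+m)\big)\cap\Prune\big(\bT,C_1m(N+m)\big)$.

\textbf{Gradient Loop:} $\bX_0=\boldsymbol0$ and $\bX_{t+1}=\cP_r\big(\bX_t+\bG_\cI(\bX_t)\big)$.
\end{algorithm}

\subsection{Theoretical Guarantees}

\begin{theorem}[Recovery with corrupted sensing matrices]\label{thm:upper}
Consider the adaptive model with $\eta\le c_0$ and
\begin{equation}\label{eq:m}
m\ge C_0\big(nr+Ns\min\{1,sr\}\big).
\end{equation}
With probability at least $1-Ce^{-nr}$, the following holds simultaneously for all $\bM$ of rank at most $r$, all $\sigma\ge0$ and all corruptions. For every $t\ge0$, the iterates of Algorithm~\ref{alg:main} satisfy
\[
\|\bX_t-\bM\|_F\le2^{-t}\|\bM\|_F+C\sigma\left(\sqrt{\frac{nr}m}+\eta\sqrt{\log(1/\eta)}+\sqrt{s\beta}\right).
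\]
\end{theorem}

For $\sigma=0$ the iterates converge linearly to $\bM$. With the minimal order $m\asymp nr$, the algorithm tolerates a constant fraction of corrupted values together with a fraction $s\asymp\max\{n_2^{-1/2},r/n_2\}$ of corrupted sensing matrices.

To state the converse, put
\[
r_D=\min\{r/\sqrt D,\ r^2/D\}.
\]
A \emph{degree-$D$ statistic} is a polynomial of degree at most $D$ in the entries of $\cA$, whose coefficients are arbitrary functions of $\by$.

\begin{theorem}[Low-degree lower bound]\label{thm:lower}
Let $1\le D\le n$, $0<\alpha\le1$ and $\sigma^2=1-\alpha^2$. Suppose that
\begin{equation}\label{eq:alpha}
C_0\left(s+\sqrt{\frac{nr}m}\right)\le\alpha,\qquad
\alpha^2\le c_0\,s\min\left\{\frac Nm,\ \sqrt{\frac{Nr_D}m}\right\}.
\end{equation}
There are laws $\PP_0$ and $\PP_1$ of $(\cA,\by)$ with the following properties.
\begin{enumerate}
\item[(i)] $\PP_1$ is within total variation distance $Ce^{-c\sqrt n}$ of an instance of the adaptive model with $\eta=s$ and a random $\bM$ of rank at most $r$ with $\|\bM\|_F=\alpha$.
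\item[(ii)] Every degree-$D$ statistic $f\in L^2(\PP_0)$ satisfies $|\E_1f-\E_0f|\le\sqrt{\mathrm{Var}_0(f)}$.
\item[(iii)] Suppose an estimator achieves $\|\hat\bM-\bM\|_F\le\alpha/4$ on this instance with probability $1-\delta$. Then, with polynomial extra time, it distinguishes $\PP_1$ from $\PP_0$ with total error probability at most $\delta+Ce^{-c\sqrt n}$.
\end{enumerate}
\end{theorem}

Thus recovery would solve a testing problem in which no degree-$D$ statistic separates the hypotheses by more than one standard deviation. In the noiseless case $\alpha=1$ with small $s$, the theorem covers
\[
Cnr\le m\le cNs\min\{1,sr_D\}.
\]
The choice $D=\log^2n$ is a customary proxy for polynomial time. It matches \eqref{eq:m} up to a constant if $sr\ge\log n$, and up to $\log^2n$ in general.

For small $\alpha$ and $m\le N$, the theorem matches the error term $\sigma\sqrt{s\beta}$ in the same sense, whenever that term exceeds the known statistical limit $\sigma(\sqrt{nr/m}+s)$ of \cite{CP,Gao}. The obstruction is computational. If pruning is replaced by exhaustive search, the proof of Theorem~\ref{thm:upper} works with $\beta=1$ and $m\ge C_0nr$.

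The next theorem locates the obstruction. Let $\cT_t$ be the tangent space of the rank-$r$ matrices at $\bX_t$, and let $\bP_{\cT_t}$ be the orthogonal projection onto it. Let $\bK_t$ be the Gram matrix of the matrices $\bP_{\cT_t}\bA_i$. Consider the iteration
\begin{equation}\label{eq:local}
\cI_t=\Prune(\bK_t,2m),\qquad
\bX_{t+1}=\cP_r\big(\bX_t+\bP_{\cT_t}\bG_{\cI_t}(\bX_t)\big).
\end{equation}

\begin{theorem}[Warm start]\label{thm:local}
Consider the adaptive model with $\sigma=0$, $s\le\eta\le c_0$ and $m\ge C_0nr$. With probability at least $1-Ce^{-nr}$, the following holds for all corruptions and all rank-$r$ matrices $\bM,\bX_0$ with $\|\bX_0-\bM\|_F\le\sigma_r(\bM)/10$. The iterates \eqref{eq:local} satisfy $\|\bX_t-\bM\|_F\le2^{-t}\|\bX_0-\bM\|_F$.
\end{theorem}

So a gap between local convergence and initialization, of the kind seen in \cite{LCZL}, is inherent for low-degree methods once sensing matrices can be corrupted. Our last theorem treats independent outliers.

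\begin{theorem}[Huber's model]\label{thm:huber}
Consider Huber's model with $\sigma=0$ and $s\le c_0$.
\begin{enumerate}
\item[(a)] Let $m\ge C_0(nr+Ns^2)$. Given any fixed $\bX$ of rank at most $r$, a polynomial-time algorithm returns $\bX^+$ of rank at most $r$ such that $\|\bX^+-\bM\|_F\le\frac12\|\bX-\bM\|_F$, with probability at least $1-Ce^{-c\sqrt n}$.
\item[(b)] Let $1\le D\le n$ and $Cnr\le m\le c_0Ns^2\min\{1,r_D\}$. Then conclusions (ii) and (iii) of Theorem~\ref{thm:lower} hold with $\alpha=1$, for a law $\PP_1$ that is an instance of Huber's model with a random $\bM$.
\end{enumerate}
\end{theorem}

Suppose $\bM$ has rank $r$ and condition number $\kappa$. Applying (a) to $O(\log(2r\kappa))$ fresh batches provides the warm start of Theorem~\ref{thm:local}, and hence exact recovery. For example, take $n_1=n_2$, $r\asymp n^{1/3}$, $s=n^{-1/3}$ and bounded $\kappa$. Then $O(n^{4/3}\log n)$ samples suffice in Huber's model. In the adaptive model, low-degree methods need $n^{5/3}$ samples up to logarithmic factors.

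\section{Proof of Linear Convergence}\label{sec:upper}

This section proves Theorems~\ref{thm:upper} and \ref{thm:local}. We first study pruning, then the clipped gradient, and then combine the two.

\subsection{Properties of Spectral Pruning}

Let $\bK^\circ$ and $\bT^\circ$ be the matrices \eqref{eq:KT} built from the clean samples. The next two propositions are proved in Appendices~\ref{app:norms} and \ref{app:prune}.

\begin{proposition}\label{prop:norms}
There is a universal constant $C_1\ge1$ such that for $m\ge n$, with probability at least $1-Ce^{-m}$,
\[
\|\bK^\circ\|\le C_1(N+m),\qquad
\|\bK^\circ-N\bI\|\le C_1(\sqrt{Nm}+m),\qquad
\|\bT^\circ\|\le C_1m(N+m).
\]
\end{proposition}

\begin{proposition}\label{prop:prune}
Suppose that the principal submatrix of $\bF$ on $(\cL^c)^\ell$ has norm at most $\Lambda$. Then $\Prune(\bF,\Lambda)$ stops after at most $m$ passes. Its output $\cI$ satisfies $|\cI^c|\le20|\cL|$, and the principal submatrix of $\bF$ on $\cI^\ell$ has norm at most $32\Lambda$.
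\end{proposition}

On the event of Proposition~\ref{prop:norms}, the set $\cI$ of Algorithm~\ref{alg:main} therefore has $|\cI^c|\le40sm$. Let $\bw$ be a unit vector supported on $\cI$ and put $\bZ=\cA^*\bw$. Let $\bH$ have rank at most $2r$ and $\|\bH\|_F=1$. By \eqref{eq:forms} and the Cauchy--Schwarz inequality,
\[
\ip{\bZ}{\bH}^2\le\sum_{j\le2r}\sigma_j(\bZ)^2\le C\min\left\{N+m,\ \sqrt{rm(N+m)}\right\}\le Cm\beta .
\]
Taking the supremum over $\bw$ gives
\begin{equation}\label{eq:cert}
\|\cA_\cI\bH\|_2^2\le Cm\beta .
\end{equation}
This bound includes the corrupted samples that survive pruning.

\subsection{Properties of the Clipped Gradient}

\begin{proposition}\label{prop:grad}
Let $m\ge C_0nr$, let $\eta$ be at most a small universal constant, and put $\epsilon=\sqrt{nr/m}+\eta\sqrt{\log(1/\eta)}$. With probability at least $1-Ce^{-nr}$, the following holds for all $\bM,\bX$ of rank at most $r$, all $\sigma$ and all corruptions. Write $\bE=\bM-\bX$ and $\nu=(\|\bE\|_F^2+\sigma^2)^{1/2}$. Then the threshold in \eqref{eq:grad} satisfies $3\nu\le\tau\le6\nu$. Moreover, whenever $|\cI^c|\le40\eta m$, $\mathrm{rank}(\bH)\le2r$ and $\|\bH\|_F=1$,
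\[
|\ip{\bG_\cI(\bX)-\bE}{\bH}|\le0.01\|\bE\|_F+C\nu\left(\epsilon+\sqrt{s/m}\,\|\cA_\cI\bH\|_2\right).
\]
\end{proposition}

\begin{proof}
If $\nu=0$, then $\tau=0$ and there is nothing to prove. Otherwise let $x_i=\ip{\bA_i^\circ}{\bE}+\sigma\xi_i$ be the clean residuals, and let $g\sim\cN(0,1)$.

Apply Lemma~\ref{lem:unif} to piecewise linear approximations of indicator functions. The fraction of indices with $|x_i|\le\nu/2$ is at most $\PP(|g|\le0.6)+0.01<0.47$. The fraction with $|x_i|\le\nu$ is at least $\PP(|g|\le0.9)-0.01>0.62$. Only $\eta m$ residuals are altered, so the median lies in $[\nu/2,\nu]$.

Next apply Lemma~\ref{lem:unif} with $f_1=\psi_1$ and $f_2(x)=x$, at the points $(\bE,\sigma)/\tau$ and $(\bH,0)$. Gaussian integration by parts evaluates the mean, and we obtain
\[
\Big|\frac1m\sum_{i=1}^m\psi_\tau(x_i)\ip{\bA_i^\circ}{\bH}-\PP(|g|\le\tau/\nu)\ip{\bE}{\bH}\Big|\le C\tau\sqrt{nr/m}.
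\]
The probability here is at least $0.99$. The average on the left differs from $\ip{\bG_\cI(\bX)}{\bH}$ by at most
\[
\frac{2\tau}m\sum_{i\in\cS\cup\cI^c}|\ip{\bA_i^\circ}{\bH}|+\frac\tau m\sum_{i\in\cL\cap\cI}|\ip{\bA_i}{\bH}| .
\]
The second term is at most $\tau\sqrt{s/m}\,\|\cA_\cI\bH\|_2$. The first sum has at most $41\eta m$ terms. For $\eta>0$, use $|x|\le u+(|x|-u)_+$ with $u=\sqrt{2\log(1/\eta)}$. Since $\E(|g|-u)_+\le\eta$, Lemma~\ref{lem:unif} bounds the first term by $C\tau\epsilon$.
\end{proof}

\subsection{Global and Local Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $\bE_t=\bM-\bX_t$. The matrix $\bX_{t+1}$ is at least as close to $\bX_t+\bG_\cI(\bX_t)$ as $\bM$ is. Expanding the squares gives
\[
\|\bE_{t+1}\|_F^2\le2|\ip{\bG_\cI(\bX_t)-\bE_t}{\bE_{t+1}}| .
\]
Since $\bE_{t+1}$ has rank at most $2r$, Proposition~\ref{prop:grad} and \eqref{eq:cert} yield
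\[
\|\bE_{t+1}\|_F\le0.02\|\bE_t\|_F+C(\epsilon+\sqrt{s\beta})(\|\bE_t\|_F+\sigma).
\]
Condition \eqref{eq:m} gives $s\beta\le c_0+C_0^{-1/2}$. Hence the total coefficient of $\|\bE_t\|_F$ is at most $1/2$, and the theorem follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Lemma~\ref{lem:unif}, $\|\cA^\circ\bH\|_2^2\le2m\|\bH\|_F^2$ for all $\bH$ of rank at most $2r$, and in particular on every tangent space. Proposition~\ref{prop:prune} then gives $|\cI_t^c|\le20sm$, and $\|\cA_{\cI_t}\bH\|_2^2\le64m\|\bH\|_F^2$ for $\bH\in\cT_t$. By Proposition~\ref{prop:grad},
\[
\|\bP_{\cT_t}(\bG_{\cI_t}(\bX_t)-\bE_t)\|_F\le0.1\|\bE_t\|_F .
\]
Let $\bP_L$ and $\bP_R$ project onto the orthogonal complements of the column and row spaces of $\bX_t$. Using $\bM=\bM\bM^\dagger\bM$, we have
\[
\bE_t-\bP_{\cT_t}\bE_t=\bP_L\bM\bP_R=\bP_L\bE_t\bM^\dagger\bE_t\bP_R .
\]
Its Frobenius norm is at most $\|\bE_t\|_F^2/\sigma_r(\bM)\le0.1\|\bE_t\|_F$. Applying $\cP_r$ at most doubles the distance to $\bM$, so $\|\bE_{t+1}\|_F\le0.4\|\bE_t\|_F$. In particular $\bX_{t+1}$ has rank $r$, and the induction continues.
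\end{proof}

\section{Proof of the Lower Bound}\label{sec:lower}

This section proves Theorem~\ref{thm:lower}. Condition \eqref{eq:alpha} implies
\begin{equation}\label{eq:side}
s^2m\ge\frac{\alpha^4m^2}{Nr_D}\ge\frac{n^2r^2}{Nr_D}\ge\frac{r^2}{r_D}\ge D .
\end{equation}
In particular $sm\ge\sqrt m\ge\sqrt n$.

\subsection{The Hard Instance}

Let $\bU$ be uniform on the unit Frobenius sphere of $\R^{n_1\times r}$. Independently, let $\bV\in\R^{n_2\times r}$ be uniform among matrices with orthonormal columns. Set $\bB=\bU\bV^T$ and $\bM=\alpha\bB$, so that $\|\bB\|_F=1$. For clean samples, $\by\sim\cN(\boldsymbol0,\bI)$ is independent of $\bB$. Given $(\by,\bB)$, the sensing matrices are independent with
\begin{equation}\label{eq:cond}
\bA_i^\circ\sim\cN\big(\alpha y_i\bB,\ \bI_N-\alpha^2\bB\bB^T\big).
\end{equation}
In covariance formulas, $\bB$ is viewed as a vector in $\R^N$.

Put each index in $\cL$ independently with probability $s/2$, and define
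\[
\omega_i=1-\frac2s\,\mathbb I_{\{i\in\cL\}},\qquad
a_i=\alpha y_i\omega_i,\qquad
\bSig=\bI_m+\frac{\alpha^2}N\by\by^T .
\]
Note that $\E\omega_i=0$. Let $\cE$ be the event that $|\cL|\le sm$ and $\|\ba\|_2^2\le N$. By binomial and chi-squared tail bounds, outside probability $3e^{-csm}$ we have $|\cL|\le sm$, $\|\by\|_2^2\le2m$ and $\|\by_\cL\|_2^2\le2sm$. Then $\|\ba\|_2^2\le10\alpha^2m/s\le N$. Hence $\PP(\cE^c)\le3e^{-csm}$.

Under both hypotheses $\by\sim\cN(\boldsymbol0,\bI)$. Conditionally on the variables above, let
\begin{align}
\PP_0:&\quad\cA\sim\cN\big(\boldsymbol0,\ \bSig\otimes\bI_N\big),\label{eq:P0}\\
\PP_1:&\quad\cA\sim\cN\Big(\ba\otimes\bB,\ \big(\bSig-\ba\ba^T/N\big)\otimes\big(\bI_N-\alpha^2\bB\bB^T\big)\Big)\quad\text{on }\cE .\label{eq:P1}
\end{align}
On $\cE^c$, the law $\PP_1$ uses \eqref{eq:P0}. The covariance in \eqref{eq:P1} is positive semidefinite on $\cE$.

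On $\cL^c$ we have $a_i=\alpha y_i$, so the corresponding block of $\bSig-\ba\ba^T/N$ is the identity. The rows in $\cL^c$ therefore have exactly the clean law \eqref{eq:cond}. On $\cE$, an adversary can keep these rows and redraw the rows in $\cL$ from their conditional law under \eqref{eq:P1}. On $\cE^c$ it does nothing. This proves (i).

\subsection{Bounding Low-Degree Statistics}

Put $\tilde\cA=\bSig^{-1/2}\cA$ and $\tilde\ba=\bSig^{-1/2}\ba$. Under $\PP_0$, the matrix $\tilde\cA$ is standard Gaussian and independent of $\by$. Under \eqref{eq:P1}, it has mean $\tilde\ba\otimes\bB$ and covariance $\bI-\boldsymbol\Gamma$, where
\[
\boldsymbol\Gamma=\frac{\tilde\ba\tilde\ba^T}N\otimes\bI_N+\alpha^2\Big(\bI_m-\frac{\tilde\ba\tilde\ba^T}N\Big)\otimes\bB\bB^T .
\]
Let $\mathrm{He}_\gamma$ denote the monic multivariate Hermite polynomials. If $\bx\sim\cN(\boldsymbol\mu,\bI-\boldsymbol\Gamma)$ and $\boldsymbol\zeta\sim\cN(\boldsymbol0,\boldsymbol\Gamma)$, then $\E\,\mathrm{He}_\gamma(\bx)=\E(\boldsymbol\mu+\ii\boldsymbol\zeta)^\gamma$, because both sides have the same generating function. So for $\gamma\ne0$,
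\[
\E_1[\mathrm{He}_\gamma(\tilde\cA)\mid\by]=\E[\mathbb I_\cE\,\bZ^\gamma\mid\by],
\qquad
\bZ=\tilde\ba\otimes\bW+\ii\alpha\,\bg\otimes\bB,
\qquad
\bW=\bB+\frac{\ii\,\bG}{\sqrt N}.
\]
Here $\bG\sim\cN(\boldsymbol0,\bI_N)$ and $\bg\sim\cN(\boldsymbol0,\bI_m-\tilde\ba\tilde\ba^T/N)$ are drawn independently.

Expand $f$ in Hermite polynomials of $\tilde\cA$, with coefficients depending on $\by$. The constant term has the same mean under both laws. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:ld}
|\E_1f-\E_0f|^2\le\mathrm{Var}_0(f)\sum_{k=1}^D\Delta_k,\qquad
\Delta_k=\frac1{k!}\,\E\big\|\E[\mathbb I_\cE\,\bZ^{\otimes k}\mid\by]\big\|^2 ,
\end{equation}
where tensors carry the Euclidean norm.

The tensor $\bZ^{\otimes k}$ is a sum of $2^k$ terms. For each $p+j=k$, exactly $\binom kj$ of them are rearrangements of
\[
\big(\tilde\ba^{\otimes p}\otimes(\ii\alpha\bg)^{\otimes j}\big)\otimes\big(\bW^{\otimes p}\otimes\bB^{\otimes j}\big).
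\]
The pair $(\bW,\bB)$ is independent of $(\by,\cL,\bg)$. Therefore
\begin{equation}\label{eq:split}
\Delta_k\le2^k\sum_{p+j=k}\frac{u_{pj}\,v_{pj}}{p!\,j!},
\end{equation}
where
\[
u_{pj}=\alpha^{2j}\,\E\big[\mathbb I_\cE\mathbb I_{\cE'}\ip{\tilde\ba}{\tilde\ba'}^p\ip{\bg}{\bg'}^j\big],\qquad
v_{pj}=\big\|\E\,\bW^{\otimes p}\otimes\bB^{\otimes j}\big\|^2 .
\]
Primes denote copies that are independent given $\by$.

We first bound $u_{pj}$. By the Sherman--Morrison formula,
\[
\ip{\tilde\ba}{\tilde\ba'}=\ip{\ba}{\ba'}-\frac{\alpha^2\ip{\ba}{\by}\ip{\ba'}{\by}}{N+\alpha^2\|\by\|_2^2}.
\]
On $\cE$ we have $2\alpha|\ip{\ba}{\by}|\le N+\alpha^2\|\by\|_2^2$. Hence
\[
|\ip{\tilde\ba}{\tilde\ba'}|\le\alpha^2\Big|\sum_iy_i^2\omega_i\omega_i'\Big|+\alpha^2\Big|\sum_iy_i^2\omega_i'\Big| .
\]
Both sums have independent centered terms. For $l\ge2$ we have $\E y_i^{2l}\le2^ll!$ and $\E|\omega_i|^l\le2(2/s)^{l-1}$. So the $l$th absolute moment of each term is at most $l!\,(C/s^2)^{l-1}$. By Lemma~\ref{lem:bern} and \eqref{eq:side}, for $k\le D$ both sums have $L^k$ norm at most
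\[
C\big(\sqrt{km}/s+k/s^2\big)\le C\sqrt{km}/s .
\]
Conditionally, $\bg$ and $\bg'$ are independent Gaussian vectors with covariances at most $\bI_m$. Thus $\ip{\bg}{\bg'}$ has conditional $L^k$ norm at most $C\sqrt{km}$. Altogether,
\begin{equation}\label{eq:u}
u_{pj}\le\big(C\alpha^2\sqrt{km}\big)^k s^{-p}.
\end{equation}

The factor $s^{-p}$ must be absorbed by $v_{pj}$. If $\bB$ were $\cN(\boldsymbol0,\bI_N/N)$, then $\bW$ would be a circular complex Gaussian vector, and $v_{pj}$ would vanish for $p>j$. The next proposition, proved in Appendix~\ref{app:mom}, shows how much of this cancellation survives at rank $r$.

\begin{proposition}\label{prop:mom}
Let $1\le k=p+j\le D\le n$. Suppose that $0<\lambda_2\le\lambda_1$, $\lambda_1\lambda_2\le1$ and $\lambda_1^2\le r_D$. Then
\[
\frac{v_{pj}}{p!\,j!}\le\frac{C^k}{(kN)^{k/2}\,\lambda_1^p\,\lambda_2^j}.
\]
\end{proposition}

Take $\mu=\min\{1,sr_D\}$, $\lambda_1=\sqrt{\mu/s}$ and $\lambda_2=\sqrt{\mu s}$. Since $s\lambda_1=\lambda_2$, the bounds \eqref{eq:split} and \eqref{eq:u} give
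\[
\Delta_k\le(k+1)\left(\frac{C\alpha^4m}{\mu sN}\right)^{k/2}.
\]
By \eqref{eq:alpha}, $\alpha^4m\le c_0\mu sN$. For small $c_0$ we get $\sum_k\Delta_k\le1$, which proves (ii).

\subsection{From Recovery to Testing}\label{sec:test}

Run the estimator, and declare $\PP_0$ if $\hat\bM=\boldsymbol0$. Otherwise let $\bH$ be $\cP_r(\hat\bM)$ scaled to unit Frobenius norm. Declare $\PP_1$ if
\[
S=\frac1m\sum_{i=1}^m\psi_1(y_i)\,\psi_1(\ip{\bA_i}{\bH})>\frac\alpha{10}.
\]

Suppose the estimator succeeds on the corrupted instance. Then $\|\cP_r(\hat\bM)-\bM\|_F\le\alpha/2$, so $\ip{\bH}{\bB}\ge1/2$. For standard Gaussian variables $g,g'$ with correlation $\varrho\ge0$, the Hermite expansion gives
\[
\E\,\psi_1(g)\psi_1(g')\ge\PP(|g|\le1)^2\varrho\ge0.46\varrho .
\]
Lemma~\ref{lem:unif} is uniform in $\bH$, and the outliers change $S$ by at most $2s$. Hence $S\ge0.23\alpha-2s-C\sqrt{nr/m}>\alpha/10$.

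Under $\PP_0$ we may write $\bA_i=\bG_i+\alpha y_i\bG_0/\sqrt N$, where $\bG_0,\dots,\bG_m$ are standard Gaussian matrices independent of each other and of $\by$. Outside probability $Ce^{-cn}$, we have $|\ip{\bG_0}{\bH}|\le3\sqrt{nr}$ for all unit $\bH$ of rank at most $r$, and $\sum_i|y_i|\le m$. Since $\alpha^2\le N/m$, Lemma~\ref{lem:unif} gives $S\le C\sqrt{nr/m}<\alpha/10$. This proves (iii). \qed

\section{Proof for Huber's Model}\label{sec:huber}

\subsection{The Algorithm}

We prove Theorem~\ref{thm:huber}(a). Replace $\by$ by $\by-\cA\bX$, so that the unknown becomes $\bE=\bM-\bX$, of rank at most $2r$. Put $\bar\bK=\bK-N\bI$, $\Lambda=C_1(\sqrt{Nm}+m)$ and $\tau=6\,\med(|\by|)$. The algorithm has three steps.
\begin{enumerate}
\item Compute $\cI=\Prune(\bar\bK,\Lambda)$. Set $z_i=\sgn(y_i)\,\mathbb I_{\{i\in\cI\}}$ and $\bh=\bar\bK\bz$.
\item Keep the set $\cJ=\{j\in\cI:\ |y_j|\le\tau,\ |h_j|\le320\Lambda\}$.
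\item Let $\hat\bE$ minimize $\sum_{j\in\cJ}|y_j-\ip{\bA_j}{\hat\bE}|$ subject to $\|\hat\bE\|_*\le\sqrt{2r}\,\tau$. Return $\bX^+=\cP_r(\bX+\hat\bE)$.
\end{enumerate}

A Huber model with rate $s$ is also one with any larger rate. We may therefore assume $s\ge\min\{c_0,n_2^{-1/2}\}$, which increases $Ns^2$ by at most $n$. Then $b:=2sm\ge c\sqrt n$. Each probabilistic statement below fails with probability at most $Ce^{-c\sqrt n}$.

The set $\cL$ of outliers has size at most $b$. Condition on $\cL$ and on the outliers. The subspace $\cV=\mathrm{span}\{\bA_j:j\in\cL\}$ is then fixed and has dimension at most $b$, while the other samples remain independent and clean. If $\bE=\boldsymbol0$, then $\tau=0$ and $\bX^+=\bM$. Otherwise normalize $\|\bE\|_F=1$. Proposition~\ref{prop:grad} gives $\tau\in[3,6]$.

By Propositions~\ref{prop:norms} and \ref{prop:prune}, $|\cI^c|\le20b$, and $\bar\bK$ has norm at most $32\Lambda$ on $\cI$. Hence $\|\bh_\cI\|_2\le32\Lambda\sqrt m$, and the test on $h_j$ removes at most $m/100$ indices. At most $m/100$ clean values exceed $3$ in modulus. Thus $|\cJ\setminus\cL|\ge0.97m$.

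We next show that the surviving outliers are nearly consistent with $\bE$. Let $w_j=\sgn\ip{\bA_j}{\bE}$ on $\cJ\cap\cL$ and $w_j=0$ elsewhere. Then $\bZ=\cA^*\bw$ lies in $\cV$, and $\|\bZ\|_F^2\le(N+32\Lambda)b$. Write $\bz=\bz_{\rm c}+\bz_{\rm o}$, where the two parts are supported on $\cL^c$ and $\cL$. Since $\bw$ and $\bz_{\rm c}$ have disjoint supports,
\begin{equation}\label{eq:rowsum}
\ip{\bZ}{\cA^*\bz_{\rm c}}=\bw^T\bar\bK\bz_{\rm c}=\bw^T\bh-\bw^T\bar\bK\bz_{\rm o}\le352\Lambda b .
\end{equation}
On the other hand,
\[
\cA^*\bz_{\rm c}=\Big(\sum_{i\notin\cL}|y_i|\Big)\bE
+\sum_{i\notin\cL}\sgn(y_i)(\bA_i-y_i\bE)
-\sum_{i\notin\cL\cup\cI}\sgn(y_i)\bA_i .
\]
The coefficient of $\bE$ is at least $m/2$. The second term is a centered Gaussian vector with covariance at most $m\bI$, so its projection on $\cV$ has norm at most $3\sqrt{mb}$. By Lemma~\ref{lem:gauss}, $\|\cA_{\cL^c}\bP_\cV\|\le3\sqrt m$, so the projection of the third term has norm at most $3\sqrt{20mb}$. These two bounds are where the independence of the outliers is used. Together with \eqref{eq:rowsum} they give
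\[
\sum_{j\in\cJ\cap\cL}|\ip{\bA_j}{\bE}|=\ip{\bZ}{\bE}\le\frac Cm\Big(\Lambda b+b\sqrt{(N+\Lambda)m}\Big)\le Cs\Lambda .
\]
So $\bE$ is feasible in step 3, with objective value at most
\[
Cs\Lambda+\tau b\le Cms\big(1+\sqrt{N/m}\big)\le m/10 .
\]
Consequently $\bH=\hat\bE-\bE$ satisfies $\|\bH\|_*\le7\sqrt{2r}$ and $\sum_{i\in\cJ\setminus\cL}|\ip{\bA_i^\circ}{\bH}|\le m/10$.

Suppose that $\|\bH\|_F\ge1/4$. Then $\bH/\|\bH\|_F$ has nuclear norm at most $40\sqrt r$. By Lemma~\ref{lem:nuc}, the sum in the last inequality is at least $(0.6-0.03)m\|\bH\|_F>m/10$, a contradiction. Hence $\|\bX^+-\bM\|_F\le2\|\bH\|_F\le1/2$. \qed

\subsection{The Lower Bound}

For part (b), use the notation of Section~\ref{sec:lower} with $\alpha=1$. The chain \eqref{eq:side} still holds. Under $\PP_0$, let $\cA$ be standard Gaussian and independent of $\by$. Under $\PP_1$, let the rows be conditionally independent with $\bA_i\sim\cN(a_i\bB,\bI_N-\bB\bB^T)$. Given $\bB$, this is a Huber model with rate $s/2$.

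The bound \eqref{eq:ld} holds without $\mathbb I_\cE$, with $\bZ=(\ba+\ii\bg)\otimes\bB$ and $\bg\sim\cN(\boldsymbol0,\bI_m)$. The proof of \eqref{eq:u} gives
\[
\E\big\|\E[(\ba+\ii\bg)^{\otimes k}\mid\by]\big\|^2\le\big(C\sqrt{km}/s\big)^k .
\]
Now apply Proposition~\ref{prop:mom} with $p=0$ and $\lambda_1^2=\lambda_2^2=\min\{1,r_D\}$. We obtain
\[
\Delta_k\le\left(\frac{Cm}{Ns^2\min\{1,r_D\}}\right)^{k/2},
\]
which proves (ii). The argument of Section~\ref{sec:test}, with $\bG_0$ omitted, proves (iii). \qed

\section{Conclusion}\label{sec:conc}

When sensing matrices can be corrupted, $nr+Ns\min\{1,sr\}$ samples suffice for low-rank recovery in polynomial time, and low-degree methods need that many up to logarithmic factors. The extra term disappears given a warm start, and drops to $Ns^2$ when the outliers are independent. It remains open to derive the lower bound from a standard hardness assumption, and to carry out the fourth-order pruning step in nearly linear time.

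\appendix
\section*{Appendices}

\section{Useful Lemmas}

\begin{lemma}[{\cite[Sections 4.6 and 7.3]{Ver}}]\label{lem:gauss}
A standard Gaussian $a\times b$ matrix $\bG$ satisfies $\|\bG\|\le\sqrt a+\sqrt b+t$ with probability at least $1-2e^{-ct^2}$. It also satisfies $\|\bG\bG^T-b\bI\|\le C(\sqrt{ab}+a)$ with probability at least $1-2e^{-a}$.
\end{lemma}

\begin{lemma}[Bernstein's inequality, {\cite[Chapter 2]{BLM}}]\label{lem:bern}
Let $X_1,\dots,X_m$ be independent and centered, with $\E|X_i|^l\le l!\,vb^{l-2}$ for all integers $l\ge2$. Then $\|\sum_iX_i\|_{L^k}\le C(\sqrt{kmv}+kb)$ for $k\ge1$.
\end{lemma}

\begin{lemma}[{\cite[Chapter 5]{Mec}}]\label{lem:haar}
Let $\bV\in\R^{n_2\times r}$, with $r<n_2$, be uniform among matrices with orthonormal columns. If $F$ is $1$-Lipschitz for the Frobenius norm, then $\|F(\bV)-\E F(\bV)\|_{L^k}\le C\sqrt{k/n_2}$ for $k\ge1$.
\end{lemma}

\begin{lemma}\label{lem:unif}
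Let $m\ge nr$ and $\bx_i=(\bA_i^\circ,\xi_i)$. Let $\Theta$ be the set of pairs $(\bE,t)$ with $\mathrm{rank}(\bE)\le2r$ and $\|\bE\|_F^2+t^2\le1$. Fix $1$-Lipschitz functions $f_1,f_2$ with $|f_1(0)|,|f_2(0)|\le1$. With probability at least $1-Ce^{-nr}$,
\[
\sup_{\theta,\theta'\in\Theta}\Big|\frac1m\sum_{i=1}^mf_1(\ip{\bx_i}{\theta})f_2(\ip{\bx_i}{\theta'})-\E f_1(\ip{\bx_1}{\theta})f_2(\ip{\bx_1}{\theta'})\Big|\le C\sqrt{\frac{nr}m}.
\]
\end{lemma}

\begin{proof}
A product of two sub-Gaussian variables is sub-exponential. So the increments of each summand have sub-exponential norm at most $C$ times the Euclidean distance in $\Theta^2$. By Bernstein's inequality, the centered average has mixed tails, with sub-Gaussian scale $Cm^{-1/2}$ and sub-exponential scale $Cm^{-1}$. The set $\Theta^2$ has $\varepsilon$-nets of size $(C/\varepsilon)^{Cnr}$ \cite{CP}. The entropy integral therefore bounds its chaining functionals by $\gamma_2\le C\sqrt{nr}$ and $\gamma_1\le Cnr$. By \cite[Theorem 3.5]{Dir}, the supremum is at most $C((\gamma_2+\sqrt u)/\sqrt m+(\gamma_1+u)/m)$ outside probability $Ce^{-u}$. Take $u=nr$.
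\end{proof}

\begin{lemma}\label{lem:nuc}
If $m\ge C_0nr$, then with probability at least $1-e^{-cm}$, every $\bH$ with $\|\bH\|_F=1$ and $\|\bH\|_*\le40\sqrt r$ satisfies $\sum_{i=1}^m\min\{|\ip{\bA_i^\circ}{\bH}|,1\}\ge0.6m$.
\end{lemma}

\begin{proof}
Each term has mean greater than $0.63$. By symmetrization and the contraction principle \cite[Chapter 11]{BLM}, the expected supremum of the deviation of the sum is at most $C\sqrt r\,\E\|\sum_i\bA_i^\circ\|\le C\sqrt{rnm}\le0.01m$. The bounded differences inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\theta$ be a coordinate of a uniform unit vector in $\R^d$, and let $\phi(v)=\E e^{v\sqrt d\,\theta}$. Then $|\phi(v)e^{-v^2/2}|\le e^{|v|^4/(4d)}$ for all $v\in\mathbb C$.
\end{lemma}

\begin{proof}
The function $\phi$ is a normalized modified Bessel function of order $d/2-1$. Hence $\phi(v)=\prod_l(1+c_lv^2)$ with all $c_l>0$ \cite[Chapter 15]{Wat}. Since $\E\theta^2=1/d$ and $\E\theta^4=3/(d(d+2))$, comparing coefficients gives $\sum_lc_l=1/2$ and $\sum_lc_l^2=1/(2(d+2))$. Now apply $|(1+w)e^{-w}|\le e^{|w|^2/2}$ to each factor.
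\end{proof}

\section{Proof of Proposition~\ref{prop:norms}}\label{app:norms}

The bounds on $\bK^\circ$ follow from Lemma~\ref{lem:gauss}. For four $m\times N$ matrices $\cA_a$, whose rows are the matrices $\bA_{a,i}$, define
\[
\Phi(\cA_1,\cA_2,\cA_3,\cA_4)_{(i,k),(j,l)}=\Tr(\bA_{1,i}\bA_{2,j}^T\bA_{3,k}\bA_{4,l}^T).
\]
Then $\Phi=(\cA_1\otimes\cA_3)\,\boldsymbol\Pi\,(\cA_2\otimes\cA_4)^T$. Here $\boldsymbol\Pi$ exchanges the first and third factors of $\R^{n_1}\otimes\R^{n_2}\otimes\R^{n_1}\otimes\R^{n_2}$. If $m\ge N$, then $\|\bT^\circ\|\le\|\bK^\circ\|^2\le Cm^2$ and we are done. Assume from now on that $n\le m<N$.

\paragraph{Step 1: independent complex matrices.}
Let $\cA_1,\dots,\cA_4$ be independent standard complex Gaussian matrices, and put $\bS=\Phi(\cA_1,\dots,\cA_4)$. By cyclicity of the trace,
\[
\Tr(\bS\bS^*)^k=\Tr(\bW_1\bW_3\bW_2\bW_4)^k .
\]
The $\bW_a$ are independent complex Wishart matrices with $m$ degrees of freedom. The matrices $\bW_1,\bW_3,\bW_2,\bW_4$ act on the tensor factors $(1,2)$, $(3,4)$, $(3,2)$ and $(1,4)$, respectively.

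First consider two independent $m\times d$ standard complex Gaussian matrices $\bX,\bY$. Wick's formula reads
\begin{equation}\label{eq:wick}
\E\Tr(\bX^*\bX\bY^*\bY)^k=\sum_{\pi,\pi'\in S_k}m^{\#\pi+\#\pi'}\,d^{\,\ell(\pi,\pi')} .
\end{equation}
Here $\#\pi$ is the number of cycles of $\pi$, and $\ell(\pi,\pi')$ is the number of free indices in $[d]$ left by the two pairings. The pairing $\pi$ alone matches the $2k$ indices in pairs, so $\ell\le k$.

In our trace, each tensor factor is acted on alternately by one of $\bW_1,\bW_3$ and one of $\bW_2,\bW_4$. The same function $\ell$ therefore counts its free indices. Writing $\ell_{ab}=\ell(\pi_a,\pi_b)$, we get
\[
\E\Tr(\bS\bS^*)^k=\sum_{\pi_1,\dots,\pi_4\in S_k}m^{\#\pi_1+\dots+\#\pi_4}\;n_1^{\ell_{14}+\ell_{32}}\;n_2^{\ell_{12}+\ell_{34}} .
\]
Let $t=\log n_1/\log N$. Since $m<N$, we have $m^t\le n_1$ and $m^{1-t}\le n_2$. Put $h_{ab}=m^{\#\pi_a+\#\pi_b+\ell_{ab}-k}$. Because $\ell_{ab}\le k$, each summand is at most
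\[
N^{2k}(h_{14}h_{32})^t(h_{12}h_{34})^{1-t}\le N^{2k}\big(t\,h_{14}h_{32}+(1-t)\,h_{12}h_{34}\big).
\]
Both sums now factor, and \eqref{eq:wick} with $d=m$ evaluates them. For $k=m$, Lemma~\ref{lem:gauss} gives
\[
\E\Tr(\bS\bS^*)^k\le N^{2k}\Big(m^{-k}\,\E\Tr(\bX^*\bX\bY^*\bY)^k\Big)^2\le m^2(CNm)^{2k}.
\]
So $\|\bS\|$ has $L^{2m}$ norm at most $CNm$. Conditioning on the real parts and applying Jensen's inequality gives the same bound, with a larger constant, for independent real Gaussian $\cA_a$.

\paragraph{Step 2: removing the independence.}
With real $\cA_a$, realize $\cA^\circ=\frac12(\cA_1+\dots+\cA_4)$. The differences $\cA_a-\cA^\circ/2$ are independent of $\cA^\circ$, and their cross-covariances are $-\frac14\bI$. By Wick's formula,
\[
16\,\E[\Phi(\cA_1,\dots,\cA_4)\mid\cA^\circ]=\bT^\circ-\boldsymbol R_1+\boldsymbol R_2 .
\]
Here $\boldsymbol R_1$ is the sum of the six single contractions, whose $((i,k),(j,l))$ entries are
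\[
n_2\delta_{ij}\bK^\circ_{k,l},\quad n_2\delta_{kl}\bK^\circ_{i,j},\quad
n_1\delta_{jk}\bK^\circ_{i,l},\quad n_1\delta_{il}\bK^\circ_{j,k},\quad
\delta_{ik}\bK^\circ_{j,l},\quad\delta_{jl}\bK^\circ_{i,k}.
\]
The first four matrices have norm at most $n\|\bK^\circ\|$. The last two have rank one and norm $\sqrt m\,\|\bK^\circ\|_F\le m\|\bK^\circ\|$. The matrix $\boldsymbol R_2$ is the sum of the three double contractions, which have the same form with $N\bI$ in place of $\bK^\circ$. Since $n\le m$,
\[
\|\boldsymbol R_1\|+\|\boldsymbol R_2\|\le6m\|\bK^\circ\|+3mN .
\]
By Step 1 and the inequalities of Jensen and Markov, the conditional expectation has norm at most $CNm$ outside probability $e^{-m}$. Together with $\|\bK^\circ\|\le CN$, this proves the bound on $\bT^\circ$. \qed

\section{Proof of Proposition~\ref{prop:prune}}\label{app:prune}

Consider one pass, and let $\lambda$ be the eigenvalue, so that $|\lambda|=\|\bF_q\|>2\Lambda$. The eigenvector vanishes on every tuple that contains an index of weight zero. Hence $p_i>0$ only if $q_i>0$, and the pass sets a new weight to zero. There are therefore at most $m$ passes.

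Split $\bv=\bv_{\rm c}+\bv_{\rm o}$, where $\bv_{\rm c}$ is the part supported on $(\cL^c)^\ell$. Weights in $[0,1]$ do not increase the norm of the clean block. Thus
\[
|\lambda|\,\|\bv_{\rm c}\|_2^2=|\bv_{\rm c}^T\bF_q\bv|\le\Lambda\|\bv_{\rm c}\|_2^2+|\lambda|\,\|\bv_{\rm c}\|_2\|\bv_{\rm o}\|_2 .
\]
It follows that $\|\bv_{\rm c}\|_2\le2\|\bv_{\rm o}\|_2$, and so $\sum_{i\in\cL}p_i\ge\|\bv_{\rm o}\|_2^2\ge1/5$. Also $\sum_ip_i\le2$. At least a tenth of the weight removed in each pass therefore comes from $\cL$. The total weight removed is at most $10|\cL|$, which gives $|\cI^c|\le20|\cL|$.

Finally, all weights on $\cI$ are at least $1/2$. The principal submatrix of $\bF$ on $\cI^\ell$ thus has norm at most $4^\ell\|\bF_q\|\le32\Lambda$. \qed

\section{Proof of Proposition~\ref{prop:mom}}\label{app:mom}

The tensor $\E\,\bW^{\otimes p}\otimes\bB^{\otimes j}$ is real, by the symmetry $\bG\mapsto-\bG$. Let $(\bW',\bB')$ be an independent copy of $(\bW,\bB)$, put $\rho=\ip{\bB}{\bB'}$, and extend the inner product bilinearly. Then
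\[
v_{pj}=\E\big[\ip{\bW}{\bW'}^p\rho^j\big].
\]

\paragraph{Step 1: the overlap.}
Let $d=nr$. Since $\rho=\ip{\bU}{\bB'\bV}$ and $\bU$ is uniform on a sphere,
\[
\sqrt N\rho=\chi\sqrt d\,\theta,\qquad\chi=\sqrt{n_2/r}\,\|\bB'\bV\|_F ,
\]
where $\theta$ is as in Lemma~\ref{lem:sphere} and is independent of $\chi$.

If $r=n_2$, then $\chi=1$. Otherwise $\E[\chi^2\mid\bB']=1$, and $\chi$ is a Lipschitz function of $\bV$ with constant $\sqrt{n_2/r}\,\|\bU'\|$. By Lemma~\ref{lem:haar}, the conditional $L^l$ norm of $\chi-1$ is at most $C\sqrt{l/r}\,\|\bU'\|$ for $l\ge2$. Write $\bU'$ as a Gaussian matrix divided by its Frobenius norm, and recall that $\bU'$ is independent of this norm. Lemma~\ref{lem:gauss} then shows that $\|\bU'\|$ has $L^l$ norm at most $C/\sqrt r$ for $2\le l\le2n$. Hence $\|\chi-1\|_{L^{2k}}\le C\sqrt k/r$, and
\begin{equation}\label{eq:chi}
\|\chi^2-1\|_{L^k}\le C\big(\sqrt k/r+k/r^2\big)\le C/r_D .\end{equation}

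\paragraph{Step 2: a generating function.}
For complex $z,\zeta$ with $|z|^2\le N/2$, let
\[
\Psi(z,\zeta)=\E\Big[\exp\big(z\sqrt N\ip{\bW}{\bW'}+\zeta\sqrt N\rho\big)\,\Big|\,\chi\Big].
\]
The expectation over $\chi$ of its coefficient of $z^p\zeta^j$ is $N^{k/2}v_{pj}/(p!\,j!)$. We have
\[
\sqrt N\ip{\bW}{\bW'}=\sqrt N\rho+\ii\ip{\bG}{\bB'}+\ii\ip{\bB}{\bG'}-\ip{\bG}{\bG'}/\sqrt N .
\]
Integrating first over the Gaussian vectors $\bG,\bG'$ and then over $\theta$ gives
\[
\Psi(z,\zeta)=\Big(1-\frac{z^2}N\Big)^{-N/2}\exp\Big(-\frac{z^2}{1-z^2/N}\Big)\,\phi(\chi u),
\qquad u=\frac z{1-z^2/N}+\zeta .
\]
Suppose that $|z|=R_1$ and $|\zeta|=R_2\le R_1$. The logarithm of the product of the first two factors is $-z^2/2+O(R_1^4/N)$. Also $|u|\le3R_1$ and $u^2=(z+\zeta)^2+O(R_1^4/N)$. When Lemma~\ref{lem:sphere} is applied to the third factor, the terms in $z^2$ cancel. Since $d\le N$, we are left with
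\begin{equation}\label{eq:Psi}
\log|\Psi(z,\zeta)|\le R_1R_2+\frac{R_2^2}2+CR_1^2|\chi^2-1|+C(1+\chi^4)\frac{R_1^4}d .
\end{equation}

\paragraph{Step 3: extracting the coefficient.}
Choose $R_1=\lambda_1\sqrt k/L$ and $R_2=\lambda_2\sqrt k/L$, where
\[
L^2=1+\lambda_1^2|\chi^2-1|+2\lambda_1^2(1+\chi^2)\sqrt{k/d}.
\]
Then $R_1^2\le\sqrt{kd}/2\le N/2$. Since $\lambda_2^2\le\lambda_1\lambda_2\le1$, the right side of \eqref{eq:Psi} is at most $Ck$. Cauchy's estimate yields
\[
\frac{N^{k/2}v_{pj}}{p!\,j!}\le\frac{e^{Ck}\,\E L^k}{k^{k/2}\lambda_1^p\lambda_2^j}.
\]
Finally, $\lambda_1^2\le r_D$ and $\sqrt{k/d}\le\min\{1,1/r_D\}$. So \eqref{eq:chi} gives $\|L^2\|_{L^k}\le C$, and therefore $\E L^k\le C^k$. \qed

\end{document}
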